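\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cons}{\mathsf{C}}
\newcommand{\act}{\curvearrowright}

\title{Stable Type of Subgroups of the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every subgroup of the mapping class group, the conservative part of its action on $PMF$ with the Thurston measure has stable ratio set $[0,\infty]$. In particular, the mapping class group has stable type $III_1$. The proof rests on a density theorem for boxes in Dehn--Thurston coordinates which remains valid in the thin part of Teichm\"uller space. We also show that every non-elementary subgroup of divergence type has stable type $III_1$ for its Patterson--Sullivan measure.
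\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}

Let a countable group $\Gamma$ act on a standard finite measure space $(X,\nu)$, preserving the class of $\nu$.

\begin{defn}[Ratio Set]
The ratio set $RS(\Gamma\act(X,\nu))$ consists of the $r\in[0,\infty]$ with the following property. For every set $A$ of positive measure and every neighborhood $V$ of $r$, there are $g\neq 1$ and a positive measure subset of $A\cap g^{-1}A$ on which $\frac{d\nu\circ g}{d\nu}$ takes values in $V$.
\end{defn}

This is a closed set, and it depends only on the class of $\nu$. Bowen and Nevo \cite{BN} introduced the following refinement as a tool for proving pointwise ergodic theorems.

\begin{defn}[Stable Ratio Set]
The stable ratio set $SRS(\Gamma\act(X,\nu))$ is the intersection of the sets $RS(\Gamma\act(X\times Y,\nu\times\kappa))$ over all measure preserving actions of $\Gamma$ on standard probability spaces $(Y,\kappa)$.
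\end{defn}

An action is \emph{weakly mixing} if its product with each ergodic probability measure preserving action is ergodic. Such an action has \emph{stable type} $III_\lambda$, $0<\lambda<1$, if its stable ratio set is $\{0,\infty\}\cup\lambda^{\Z}$, and stable type $III_1$ if this set is $[0,\infty]$. The stable type can differ from the type, as it does for the boundary of a free group \cite{B}.

An action is \emph{conservative} if, for every measurable $A$, almost every $x\in A$ has $gx\in A$ for infinitely many $g$. Every action has a largest invariant set on which it is conservative, its \emph{conservative part}. The complement has a measurable fundamental domain, and there the ratio set contains no number other than $1$; see \cite{Ka}.

Throughout, $S$ is a connected oriented surface of finite type whose pants decompositions have $d\geq1$ curves. We write $\nu$ for the Thurston measure on $PMF$, and $\Cons(\Gamma)\subset PMF$ for the conservative part of a subgroup $\Gamma\leq Mod(S)$.

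Bowen and Nevo \cite{BN} proved stable type $III_1$ for boundary actions of lattices in simple Lie groups. Bowen \cite{B} proved stable type $III_\lambda$, for some $\lambda\in(0,1]$, for weakly mixing Patterson--Sullivan actions of hyperbolic groups. Gekhtman \cite{G} adapted Bowen's method to closed surfaces and showed that $Mod(S)\act(PMF,\nu)$ has stable type $III_\lambda$ for some $\lambda>0$, leaving $\lambda$ undetermined. The ordinary type of this action is $III_1$, by Masur's theorem \cite{Mas85} that $Mod(S)$ is ergodic on $MF$. For a general subgroup, Miyachi \cite{Miy} recently identified $\Cons(\Gamma)$ with the big horospherical limit set. We determine the stable ratio set for all subgroups.

\begin{thm}\label{main}
Let $\Gamma$ be any subgroup of $Mod(S)$ with $\nu(\Cons(\Gamma))>0$. Then
$$SRS(\Gamma\act(\Cons(\Gamma),\nu))=[0,\infty].$$
Moreover, let $\Gamma$ act by isometries on a separable metric space $M$. Then every measurable equivariant map to $M$ from the cone in $MF$ over $\Cons(\Gamma)$ is almost everywhere invariant under scaling.
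\end{thm}

Neither the set $[0,\infty]$ nor the domain $\Cons(\Gamma)$ can be enlarged. The model is Sullivan's theorem \cite{Su} that a discrete conformal group has type $III_1$ on the conservative part of the sphere.

\begin{cor}\label{cor}
\begin{enumerate}[(a)]
\item The actions of $Mod(S)$ on $PMF$ and on $MF$ are weakly mixing, and $Mod(S)\act(PMF,\nu)$ has stable type $III_1$.
\item Every infinite normal subgroup of $Mod(S)$ has stable ratio set $[0,\infty]$ on all of $(PMF,\nu)$.
\item A subgroup of $Mod(S)$ which is ergodic on $PMF$ is ergodic on $MF$.
\item For every subgroup $\Gamma$ and almost every $\lambda\in MF$ over $\Cons(\Gamma)$, the closure of $\Gamma\lambda$ contains the whole ray $\R_{\geq0}\lambda$.
\end{enumerate}
\end{cor}

The conservativity implicit in (b) was established by Choi, Gekhtman, Yang and Zheng \cite{CGYZ}; we give a short proof. Part (b) applies to the Torelli group of a closed surface, which is not ergodic on $PMF$ and whose conical limit set is null \cite{Miy}. So Theorem \ref{main} covers groups for which typical Teichm\"uller rays do not recur in $\Gamma\backslash Teich(S)$.

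A subgroup $G$ is \emph{non-elementary} if it contains two independent pseudo-Anosov elements. It is of \emph{divergence type} if its Poincar\'e series for the Teichm\"uller metric diverges at the critical exponent. Such a group has a Patterson--Sullivan measure $\nu_G$ on $PMF$ \cite{Co,Y}, and Choi and Kim \cite{CK1,CK2} proved that its ordinary type is $III_1$. Using their theorem on length spectra \cite{CK2}, we obtain the stable version.

\begin{thm}\label{PS}
Let $G\leq Mod(S)$ be non-elementary and of divergence type. Then $G\act(PMF,\nu_G)$ is weakly mixing and has stable type $III_1$. Every non-elementary normal subgroup of $G$ has stable ratio set $[0,\infty]$ on $(PMF,\nu_G)$.
\end{thm}

As in \cite{B,G}, we compare the derivatives of a single group element at two different points. Section 2 turns this idea of Bowen into a criterion, and Section 3 collects background. In Section 4 we verify the criterion, using four propositions proved in Section 5. Theorem \ref{PS} is proved in Section 6.

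The difficulty in Theorem \ref{main} is that conservativity provides elements $g$ over which we have no geometric control. The rays from $o$ and $g^{-1}o$ toward $\xi\in PMF$ may come together deep in the thin part, which therefore cannot be discarded as in \cite{G}. We replace shadows by boxes in Dehn--Thurston coordinates with arbitrary widths in the twist directions. These boxes satisfy a Lebesgue density theorem, and they shrink to $\xi$ in steps of bounded size. Given $g$, we stop at the last box near whose marked point $\xi$ the derivative of $g$ still varies by a prescribed amount.

\section{Gaps of the Radon--Nikodym Cocycle}

Suppose $\frac{d\nu\circ g}{d\nu}(x)=e^{-h\rho(g,x)}$, where $h>0$ and $\rho$ is a Borel cocycle defined at every point. The \emph{Maharam extension} is the action $g(x,s)=(gx,s+\rho(g,x))$ on $X\times\R$. It preserves $e^{hs}d\nu\,ds$. In this section $M$ is a separable metric space on which $\Gamma$ acts by isometries.

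\begin{defn}[Gap]
A number $u>0$ is a \emph{gap} if there is $C$ with the following property. For every $A$ of positive measure and every $\epsilon>0$, there are $g\in\Gamma$ and $x,x'\in A\cap g^{-1}A$ such that
$$|\rho(g,x)|\leq C\qquad\text{and}\qquad \bigl|\,|\rho(g,x')-\rho(g,x)|-u\,\bigr|<\epsilon.$$
\end{defn}

\begin{thm}\label{criterion}
Suppose the gaps generate a dense subgroup of $\R$. Then every measurable equivariant map $F:X\times\R\to M$ agrees almost everywhere with a function of $x$, and $SRS(\Gamma\act(X,\nu))=[0,\infty]$.
\end{thm}

\begin{proof}
We may assume that the metric $d_M$ is bounded. Consider the separable space of measurable maps $\R\to M$, modulo null sets, with the metric
$$d(\Phi,\Psi)=\int d_M(\Phi(s),\Psi(s))e^{-|s|}\,ds.$$
The group $\Gamma$ acts on it by isometries. The translation $\tau_a\Phi=\Phi(\cdot+a)$ is $e^{|a|}$-Lipschitz, and $a\mapsto\tau_a\Phi$ is continuous. Put $\Phi_x=F(x,\cdot)$. Outside a null set of $x$ we have
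$$\tau_{\rho(g,x)}\Phi_{gx}=g\Phi_x\quad\text{for all }g.$$

Let $\Phi$ be in the essential range of $x\mapsto\Phi_x$, let $u$ be a gap, and let $0<\epsilon<1$. Apply the definition to $A=\{x:d(\Phi_x,\Phi)<\epsilon\}$, with the null set removed. Both $a=\rho(g,x)$ and $a'=\rho(g,x')$ are bounded by $C'=C+u+1$. So both $\tau_a\Phi$ and $\tau_{a'}\Phi$ are within $(e^{C'}+1)\epsilon$ of $g\Phi$, and
$$d(\tau_{|a'-a|}\Phi,\Phi)\leq 2e^{C'}(e^{C'}+1)\epsilon.$$
Letting $\epsilon\to0$ gives $\tau_u\Phi=\Phi$. The periods of $\Phi$ form a closed group, so $\Phi$ is constant. Almost every $\Phi_x$ lies in the essential range, which proves the first assertion.

Now let $\Gamma$ act on $(Y,\kappa)$ preserving a probability measure. Let $B\subset X\times Y$ have positive measure, and let $0<2\epsilon<|u|$. The $\Gamma$-saturation $W$ of $B\times(-\epsilon,\epsilon)$ in $X\times Y\times\R$ defines an equivariant map $(x,s)\mapsto 1_W(x,\cdot,s)\in L^2(Y)$. By the first assertion, $W$ contains almost all of $B\times\R$, and in particular of $B\times(u-\epsilon,u+\epsilon)$. So for some $g$ we have $|\rho(g,\cdot)-u|<2\epsilon$ on a positive measure subset of $B\cap g^{-1}B$, and necessarily $g\ne1$. Thus the ratio set of $X\times Y$ contains $e^{-hu}$ for all $u\neq0$. Being closed, it equals $[0,\infty]$.
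\end{proof}

We include proofs of two standard facts. The first is a form of Maharam's recurrence theorem \cite{Mah}.

\begin{lem}\label{recurrence}
If the action is conservative and $A$ is measurable, then for almost every $x\in A$ there are infinitely many $g$ with $gx\in A$ and $|\rho(g,x)|\leq1$.
\end{lem}

\begin{proof}
Otherwise there are $n$ and a set $A'\subset A$ of positive measure whose points have at most $n$ such $g$. For $x\in A'$ put $E(x)=\{g:gx\in A'\}$. By the cocycle identity, at most $n$ elements $g\in E(x)$ have $\rho(g,x)$ in any given interval of length $1$. Changing variables term by term,
$$\int_{A'}\#\{g\in E(x):\rho(g,x)\leq0\}\,d\nu=\int_{A'}\sum_{g\in E(x),\ \rho(g,x)\geq0}e^{-h\rho(g,x)}\,d\nu<\infty.$$
So $\rho(\cdot,x)$ attains its minimum on $E(x)$ for almost every $x\in A'$. Hence $A''=\{x\in A':\rho(\cdot,x)\geq0\text{ on }E(x)\}$ has positive measure. If $x,gx\in A''$ then $\rho(g,x)=0$. So points of $A''$ return to $A''$ at most $n$ times, a contradiction.
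\end{proof}

\begin{lem}\label{weakmixing}
Suppose that $\inf_g\nu(X\setminus gA)=0$ whenever $\nu(A)>0$, and that the gaps generate a dense subgroup of $\R$. Then the actions on $X$ and on $X\times\R$ are weakly mixing.
\end{lem}

\begin{proof}
Let $F:X\to M$ be measurable and equivariant. Let $A$ be the preimage of a ball of radius $\epsilon$, chosen so that $\nu(A)>0$. Each $F(gA)$ has essential diameter at most $2\epsilon$, so the same holds for $F(X)$. Thus $F$ is essentially constant. By Theorem \ref{criterion}, so is every equivariant map $X\times\R\to M$. An invariant subset of $X\times\R\times Y$ gives such a map with $M=L^2(Y)$. Its value is an invariant vector, which is a constant function when $Y$ is ergodic.
\end{proof}

\section{Background on Measured Foliations and Teichm\"uller Space}

We include the zero foliation in $MF$. The intersection number $i$ is continuous, invariant under $Mod(S)$, and homogeneous in each variable. The Thurston measure $\vol$ on $MF$ is invariant and homogeneous of degree $h=2d$. Call $\xi\neq0$ \emph{generic} if $i(\xi,\lambda)=0$ only when $\lambda$ is a multiple of $\xi$. Minimal filling uniquely ergodic foliations are generic, so almost every foliation is generic \cite{Mas82,Re}.

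Fix simple closed curves $c_1,\dots,c_N$ which fill $S$, and put $\ell=\sum_k i(c_k,\cdot)$. The set $\{\ell\leq1\}$ is compact, and $\ell(\alpha)\geq1$ for each essential simple closed curve $\alpha$. Only finitely many mapping classes carry all the $c_k$ into a given bounded set. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Unless we say otherwise, $C$ depends only on $S$ and the fixed choices made in this section.

We identify $PMF$ with $\{\ell=1\}$, write $[\lambda]=\lambda/\ell(\lambda)$, and write $\hat A$ for the cone over $A\subset PMF$. Put
$$\nu(A)=\vol(\hat A\cap\{\ell\leq1\}),\qquad \rho(g,\lambda)=\log\frac{\ell(g\lambda)}{\ell(\lambda)}.$$
Using $\sqrt{\Ext_o}$ in place of $\ell$, as in \cite{G}, gives an equivalent measure. We have $\frac{d\nu\circ g}{d\nu}=e^{-h\rho(g,\cdot)}$, and $(\xi,s)\mapsto e^s\xi$ identifies the Maharam extension with $MF\setminus\{0\}$.

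We use the following classical facts about extremal length and the Teichm\"uller distance $d_T$.
\begin{itemize}
\item $\Ext_y\leq e^{2d_T(x,y)}\Ext_x$, and $i(\lambda,\gamma)^2\leq\Ext_x(\lambda)\Ext_x(\gamma)$ \cite{Min}.
\item Each $x\in Teich(S)$ has a pants decomposition whose curves satisfy $\Ext_x\lesssim1$. This is Bers' theorem combined with \cite{Msk}.
\item Given $o\in Teich(S)$ and $\xi\ne0$, there is a quadratic differential at $o$ with vertical foliation $\xi$ \cite{HM}. If $\eta$ is its horizontal foliation, then $i(\xi,\cdot)+i(\eta,\cdot)$ vanishes only at $0$. Along its Teichm\"uller ray, $\Ext_{x_t}(\xi)=e^{-2t}\Ext_o(\xi)$ and $\Ext_{x_t}(\eta)=e^{2t}\Ext_o(\eta)$.
\end{itemize}

Dehn--Thurston coordinates \cite{PH,LS} for a pants decomposition $\alpha_1,\dots,\alpha_d$ give a homogeneous homeomorphism $\lambda\mapsto(m_j(\lambda),t_j(\lambda))_{j}$ from $MF$ to $(\R^2/\pm)^d$. Here $m_j=i(\alpha_j,\cdot)\geq0$. If $m_j(\lambda)=0$, then $|t_j(\lambda)|$ is the weight of $\alpha_j$ in $\lambda$. The Dehn twists about $\alpha_j$ act by $t_j\mapsto t_j\pm m_j$, and $\vol$ is a multiple of Lebesgue measure.

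Fix one such coordinate system for each of the finitely many topological types of pants decomposition, and call these the \emph{models}. A \emph{frame} $\sigma$ is the image of a model under a mapping class. For $k\in\Z^d$, let $\sigma^k$ be the frame with coordinates $(m_j,t_j-k_jm_j)$. These frames form the \emph{twist class} of $\sigma$. Put $|\lambda|_\sigma=\max_j\max(m_j(\lambda),|t_j(\lambda)|)$. Compactness, applied in the models, gives
\begin{equation}\label{dual}
|\gamma|_\sigma\asymp\max\{i(\lambda,\gamma):|\lambda|_\sigma\leq1\}.
\end{equation}
Also $|\alpha|_\sigma\gtrsim1$ for each essential simple closed curve $\alpha$. Given $\sigma$, the number of frames $\sigma'$ with $|\cdot|_{\sigma'}\leq K|\cdot|_\sigma$ is bounded in terms of $K$. Indeed, we may translate $\sigma$ to a model and test the inequality on the $c_k$.

Luo and Stong \cite{LS} proved that $i(\cdot,\gamma)$ is Lipschitz in the coordinates of $\sigma$, with constant $\lesssim|\gamma|_\sigma$. (The punctured case follows from the closed case by doubling.) In the twist directions there is a better bound.

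\begin{lem}\label{lip}
For all $\lambda,\lambda',\gamma\in MF$,
$$|i(\lambda,\gamma)-i(\lambda',\gamma)|\leq C|\gamma|_\sigma\max_j|m_j(\lambda)-m_j(\lambda')|+\sum_jm_j(\gamma)|t_j(\lambda)-t_j(\lambda')|.$$
In particular,
\begin{equation}\label{twist}
\Bigl|i(\lambda,\gamma)-\sum_j|t_j(\lambda)|\,m_j(\gamma)\Bigr|\lesssim|\gamma|_\sigma\max_jm_j(\lambda).
\end{equation}
\end{lem}

\begin{proof}
First change the $m_j$, using the Lipschitz bound, and then change the $t_j$ one at a time. Let $\lambda,\gamma$ be multicurves with $m_j(\lambda)>0$. Smoothing all crossings of $\lambda$ with $\alpha_j$ in one sense or the other changes $t_j$ by $+1$ or $-1$. The result meets $\gamma$ in at most $i(\lambda,\gamma)+m_j(\gamma)$ points. So a unit change of $t_j$ changes $i(\cdot,\gamma)$ by at most $m_j(\gamma)$. Homogeneity and continuity give the general case. For \eqref{twist}, take $\lambda'$ with coordinates $(0,t_j(\lambda))$, that is, $\lambda'=\sum_j|t_j(\lambda)|\alpha_j$.
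\end{proof}

A \emph{length function} is a function $\varphi=\sum_{k=1}^Ni(\zeta_k,\cdot)$, where the $\zeta_k\in MF$ are not all zero. The positive multiples of $\ell_g=\ell\circ g$ are examples. By \eqref{dual}, the number $\|\varphi\|_\sigma=\max\{\varphi(\lambda):|\lambda|_\sigma\leq1\}$ satisfies $\|\varphi\|_\sigma\asymp\sum_k|\zeta_k|_\sigma$.

\begin{lem}\label{fill}
Let $\mu$ be a finite measure on $MF$ which is concentrated on generic foliations and gives no mass to any ray. For each $\epsilon>0$ there is $K$ with the following property. For every length function $\varphi$ with $\max_{\ell=1}\varphi=1$, all $z$ outside a set of measure less than $\epsilon$ satisfy
$$\ell(\gamma)\leq K\bigl(i(z,\gamma)+\varphi(\gamma)\bigr)\quad\text{for all }\gamma\in MF.$$
\end{lem}

\begin{proof}
These $\varphi$ form a compact family, and $\psi(z,\varphi)=\min_{\ell(\gamma)=1}(i(z,\gamma)+\varphi(\gamma))$ is continuous. If $z$ is generic and $\psi(z,\varphi)=0$, then $\varphi(z)=0$, so $z$ is proportional to a nonzero $\zeta_k$. Hence $\psi(\cdot,\varphi)>0$ almost everywhere. If the lemma failed, there would be $\varphi_n\to\varphi$ with $\mu\{\psi(\cdot,\varphi_n)<1/n\}\geq\epsilon$, contradicting dominated convergence.
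\end{proof}

\section{Construction of Gaps for $\Gamma\act PMF$}

\begin{defn}[Box]
Given a frame $\sigma$, a \emph{scale} $r\in e^{\Z}$, and positive integers $w=(w_1,\dots,w_d)$, the associated box is
$$R=R(\sigma,r,w)=\{\lambda\in MF: m_j(\lambda)\leq r,\ |t_j(\lambda)|\leq w_jr\text{ for all }j\}.$$
Put $\|\varphi\|_R=\max_R\varphi$ and $D(E,R)=\vol(E\cap R)/\vol(R)$. For $\xi\in PMF$ and $L\geq1$, call $R$ an \emph{$L$-box at $\xi$} if $\xi\in LR$ and $\|\ell\|_R\leq L$.
\end{defn}

There are countably many boxes. A mapping class carries each box to a box of the same scale. The \emph{unit coordinates} $(m_j/r,\ t_j/(w_jr))$ parametrize $R$ by $([0,1]\times[-1,1])^d$. Since $R$ contains $\{|\cdot|_\sigma\leq r\}$ and the points $w_jr\alpha_j$, Lemma \ref{lip} shows that every length function satisfies
\begin{equation}\label{size}
\|\varphi\|_R\asymp r\Bigl(\|\varphi\|_\sigma+\sum_jw_j\varphi(\alpha_j)\Bigr).
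\end{equation}
It also shows that $\varphi$ is Lipschitz in the unit coordinates, with constant $\lesssim\|\varphi\|_R$.

We will prove:

\begin{thm}\label{gaps}
For every $\Gamma\leq Mod(S)$ with $\nu(\Cons(\Gamma))>0$, every $u>0$ is a gap for $\Gamma\act(\Cons(\Gamma),\nu)$.
\end{thm}

Together with Theorem \ref{criterion}, this gives Theorem \ref{main}. We need four propositions, whose proofs are postponed to Section 5. None of them involves $\Gamma$.

\begin{prop}\label{anti}
For each $\epsilon>0$ there is $c>0$ such that, for every box $R$ and length function $\varphi$, we have $\varphi\geq c\|\varphi\|_R$ on all but a proportion $\epsilon$ of $R$.
\end{prop}

\begin{prop}\label{shrink}
Let $\xi\in PMF$ be generic, let $U$ be a neighborhood of $\xi$, and fix $L\geq1$ and $c>0$. Every $L$-box $R$ at $\xi$ of small enough scale satisfies $R\cap\{\ell\geq c\}\subset\hat U$.
\end{prop}

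\begin{prop}\label{density}
Let $A\subset PMF$ be measurable. For almost every $\xi\in A$ and every $L$, we have $D(\hat A,R)\to1$ as the scale of $R$ tends to $0$ among $L$-boxes at $\xi$.
\end{prop}

\begin{prop}\label{chain}
For each $\xi\in PMF$ there are $L_0$ and boxes $R_1,R_2,\dots$, with scales tending to $0$, such that for all $n$
$$\xi\in R_n,\qquad\|\ell\|_{R_n}\leq L_0,\qquad R_n\subset L_0R_{n+1}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{gaps}]
Let $A\subset\Cons(\Gamma)$ have positive measure and let $\epsilon>0$. By Egorov's theorem there is $A_1\subset A$ of positive measure such that, for each integer $L$, the convergence in Proposition \ref{density} is uniform over $\xi\in A_1$. By Lemma \ref{recurrence} there are a generic $\xi\in A_1$ and an infinite set $\Sigma\subset\Gamma$ such that
$$[g\xi]\in A_1\quad\text{and}\quad|\rho(g,\xi)|\leq1\qquad\text{for }g\in\Sigma.$$
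Take $R_n$ and $L_0$ from Proposition \ref{chain}. The constants below do not depend on $n$ or on $g\in\Sigma$.

Choose unit coordinates for $\xi\in R_n$, and let $U_n\subset R_n$ consist of the points whose unit coordinates differ from these by at most $a$. We fix $a\in(0,1)$ so small that $\ell\geq1/2$ on every $U_n$. The set $U_n$ is compact and connected, and $D(U_n,R_n)\geq(a/2)^{2d}$. Define
$$\omega_n(g)=\max_{\lambda\in U_n}|\rho(g,\lambda)-\rho(g,\xi)|.$$
For fixed $g$ we have $\omega_n(g)\to0$, by Proposition \ref{shrink}.

If $\omega_n(g)\leq u$, then $\ell_g\leq e^{1+u}L_0$ on $U_n$. Proposition \ref{anti} then gives
\begin{equation}\label{bounded}
\|\ell_g\|_{R_n}\leq L_1
\end{equation}
for a constant $L_1$. For fixed $n$, only finitely many $g$ satisfy \eqref{bounded}, because it bounds the curves $g^{-1}c_k$. So for all but finitely many $g\in\Sigma$ there is a largest $n=n(g)$ with $\omega_n(g)>u$, and $n(g)\to\infty$ as $g\to\infty$.

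Put $R=R_{n(g)}$. Since \eqref{bounded} holds for $n(g)+1$,
$$\|\ell\|_{gR}=\|\ell_g\|_R\leq L_0L_1.$$
Also $[g\xi]\in e\cdot gR$. So for a fixed integer $L$, the box $R$ is an $L$-box at $\xi$ and $gR$ is an $L$-box at $[g\xi]$. Both points lie in $A_1$, and the common scale of the two boxes tends to $0$. Therefore
\begin{equation}\label{both}
D(\hat A\cap g^{-1}\hat A,R)\to1\quad\text{as }g\to\infty\text{ in }\Sigma.
\end{equation}

By connectedness there is $\lambda_0\in U_{n(g)}$ with $|\rho(g,\lambda_0)-\rho(g,\xi)|=u$. We have $\ell(\lambda_0)\geq1/2$ and $\ell_g(\lambda_0)\geq e^{-1-u}/2$. Both $\ell$ and $\ell_g$ are Lipschitz in the unit coordinates of $R$, with constant $\lesssim L$. Hence $|\rho(g,\cdot)-\rho(g,\lambda_0)|<\epsilon$ on a subset of $R$ whose density is bounded below independently of $g$. By \eqref{both}, for large $g$ this subset contains a point $\lambda\in\hat A\cap g^{-1}\hat A$. The points $x=\xi$ and $x'=[\lambda]$ are as required, with $C=1$.
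\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that
\begin{equation}\label{sat}
\inf_{g\in Mod(S)}\nu(PMF\setminus gA)=0\quad\text{whenever }\nu(A)>0.
\end{equation}
Let $E=MF\setminus\hat A$. By Propositions \ref{density} and \ref{chain} there are boxes $R=R(\sigma,r,w)$ with $D(E,R)$ arbitrarily small. The $\prod w_j$ balls $\{|\cdot|_{\sigma^k}\leq r\}$ with $0\leq k_j<w_j$ lie in $R$, and each has volume $\vol(R)/\prod w_j$. For $0<\kappa<1$, a point with all $m_j\geq\kappa r$ lies in at most $(3/\kappa)^d$ of them. So the average density of $E$ in these balls is at most $d\kappa+(3/\kappa)^dD(E,R)$. Thus the cone $E$ has arbitrarily small density in the unit ball of some frame. Translating that frame to a model gives \eqref{sat}.

Let $\Gamma$ be infinite and normal. If it were not conservative on $PMF$, there would be $n$ and a set $W$ of positive measure whose points return to $W$ under at most $n$ elements of $\Gamma$. By normality, every translate of $W$ under $Mod(S)$ has the same property. Fix distinct $g_0,\dots,g_n\in\Gamma$. By \eqref{sat}, some translate $W'$ is so large that $W'\cap\bigcap_kg_k^{-1}W'\neq\emptyset$, a contradiction. So Theorem \ref{main} gives (b). Part (a) now follows from Theorem \ref{gaps}, \eqref{sat} and Lemma \ref{weakmixing}.

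An ergodic subgroup is conservative, since $\nu$ has no atoms. Its invariant functions on $MF$ descend to $PMF$ by Theorem \ref{main}, which gives (c).

For (d), apply Theorem \ref{main} to $1_{\Gamma V}$, where $V$ runs over a countable base of open sets. For almost every $\lambda$ over $\Cons(\Gamma)$ and all rational $t>0$, we find that $t\lambda\in V$ implies $\lambda\in\Gamma V$. So $t\lambda\in\overline{\Gamma\lambda}$.
\end{proof}

\section{Proofs of Propositions in Section 4}

Let $\sigma$ be a frame, and suppose $m_j(z)>0$ for all $j$. Let $\sigma(z)=\sigma^k$, where $k_j=\lfloor t_j(z)/m_j(z)\rfloor$. This frame depends only on $z$ and the twist class of $\sigma$, and $|z|_{\sigma(z)}=\max_jm_j(z)$.

Given a length function $\varphi$, call a point $z\in R(\sigma,r,w)$ \emph{$K$-typical} if $m_j(z)\geq r/K$ for all $j$ and
\begin{equation}\label{typical}
K^{-1}|\gamma|_{\sigma(z)}\leq\frac{i(z,\gamma)}{r}+r\varphi(\gamma)\leq K|\gamma|_{\sigma(z)}\quad\text{for all }\gamma\in MF.
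\end{equation}

\begin{lem}\label{most}
For each $\epsilon>0$ and $L\geq1$ there is $K$ such that, whenever $1/L\leq\|\varphi\|_R\leq L$, all but a proportion $\epsilon$ of $R$ is $K$-typical.
\end{lem}

\begin{proof}
Let $0<\kappa<1$. Discard the points with some $m_j<\kappa r$; they form a proportion at most $d\kappa$. For each remaining $z$ we have $\sigma(z)=\sigma^k$ with $|k_j|\leq2w_j/\kappa$. Hence the ball $B_k=\{|\cdot|_{\sigma^k}\leq r\}$, which contains $z$, lies in $(3/\kappa)R$. So $r\|\varphi\|_{\sigma(z)}\leq3L/\kappa$. Together with \eqref{dual}, this gives the upper bound in \eqref{typical}.

By \eqref{size}, there are an index $j$ and one of the foliations $\zeta$ defining $\varphi$ such that
$$|t_j(\zeta)|+w_jm_j(\zeta)\gtrsim\frac1{Lr}.$$
Let $(a,b)\in[0,1]\times[-1,1]$ be the $j$th pair of unit coordinates of $z$. Then $|k_j-w_jb/a|\leq1$, so
$$2|\zeta|_{\sigma(z)}\geq\Bigl|t_j(\zeta)-\frac{w_jb}{a}m_j(\zeta)\Bigr|\geq|a\,t_j(\zeta)-b\,w_jm_j(\zeta)|.$$
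The last expression is at least $\kappa(|t_j(\zeta)|+w_jm_j(\zeta))$ outside a proportion $4\kappa$ of the pairs $(a,b)$. After discarding these as well, we have
\begin{equation}\label{visible}
r\|\varphi\|_{\sigma(z)}\gtrsim\kappa/L.
\end{equation}

Apply Lemma \ref{fill} to the unit ball of each model, then translate and rescale. For each $\epsilon'>0$ we get $K'$, independent of the frame and of $\varphi$, such that all but a proportion $\epsilon'$ of the points $z\in B_k$ satisfy
$$|\gamma|_{\sigma^k}\leq K'\Bigl(\frac{i(z,\gamma)}r+\frac{\varphi(\gamma)}{\|\varphi\|_{\sigma^k}}\Bigr)\quad\text{for all }\gamma.$$
Combined with \eqref{visible}, this gives the lower bound in \eqref{typical}. At most $\prod_j(5w_j/\kappa)$ values of $k$ occur, and $\vol(B_k)=\vol(R)/\prod_jw_j$. So in total we have discarded a proportion at most $(d+4)\kappa+(5/\kappa)^d\epsilon'$. Choose $\kappa$, and then $\epsilon'$, to make this less than $\epsilon$.
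\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
Normalize $\|\varphi\|_R=1$ and take $\gamma=z$ in \eqref{typical}. Since $i(z,z)=0$ and $|z|_{\sigma(z)}\geq r/K$, each $K$-typical point has $\varphi(z)\geq K^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shrink}]
We have $w_jr\leq\ell(w_jr\alpha_j)\leq L$, so $|\cdot|_\sigma\leq L$ on $R$. By \eqref{twist}, $i(\lambda,\lambda')\lesssim Lr$ for $\lambda,\lambda'\in R$. Hence $i(\cdot,\xi)\lesssim L^2r$ on $R$. On the other hand, we may take $U$ open, and then $i(\cdot,\xi)$ has a positive lower bound on the compact set $\{c\leq\ell\leq L\}\setminus\hat U$.
\end{proof}

For the density theorem we first treat a single twist class at a single scale. We iterate over the coordinates, as in the strong differentiation theorem of \cite{JMZ}.

\begin{lem}\label{halo}
For each $0<\epsilon<1$ there is $C_\epsilon$ with the following property. Fix a twist class, a scale $r$ and a measurable set $E$. The union of the boxes $R$ of this class and scale with $D(E,R)\geq\epsilon$ has volume at most $C_\epsilon\vol(E)$.
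\end{lem}

\begin{proof}
Rescale so that $r=1$. In the coordinates of one frame of the class, the boxes are products of $d$ parallelograms
$$\Pi(k,w)=\{(m,t):0\leq m\leq1,\ |t-km|\leq w\}.$$
We prove the estimate for such products by induction on $d$, writing $|\cdot|$ for Lebesgue measure.

Let $d=1$. It suffices to treat a finite family of parallelograms in which $E$ has density at least $\epsilon$. The \emph{core} $\Pi\cap\{m\geq\epsilon/2\}$ of each contains a part of $E$ of measure at least $\epsilon|\Pi|/2$. Suppose the cores of $\Pi(k,w)$ and $\Pi(k',w')$ meet, with $w'\leq w$. Then $|k-k'|\leq4w/\epsilon$, so $\Pi(k',w')\subset\Pi(k,5w/\epsilon)$. Choosing disjoint cores greedily, in order of decreasing $w$, bounds the measure of the union by $10\epsilon^{-2}|E|$.

For $d>1$, write points as $(x,y)$ with $x$ in the first factor. Let $E'$ be the union of the sets $\Pi\times\{y\}$ in which the slice of $E$ over $y$ has density at least $\epsilon/2$. Then $|E'|\leq40\epsilon^{-2}|E|$. Suppose $E$ has density at least $\epsilon$ in $\Pi\times Q$. Then $\Pi\times\{y\}\subset E'$ for a proportion at least $\epsilon/2$ of the points $y\in Q$. So for every $x\in\Pi$, the slice of $E'$ over $x$ has density at least $\epsilon/2$ in $Q$. Apply the induction hypothesis to these slices and integrate over $x$.
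\end{proof}

\begin{prop}\label{cover}
For each $0<\epsilon<1$ and $L\geq1$ there is $C$ with the following property. For every measurable $E\subset MF$, the union of all boxes $R$ with
$$1/L\leq\|\ell\|_R\leq L\quad\text{and}\quad D(E,R)\geq\epsilon$$
has volume at most $C\vol(E)$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be this family of boxes. Take $K$ from Lemma \ref{most} for $\epsilon/2$, and let $R^\circ$ be the set of $K$-typical points of $R$ for $\varphi=\ell$. Then $D(E\cap R^\circ,R)\geq\epsilon/2$ for $R\in\mathcal R$. In this proof, constants may depend on $\epsilon$ and $L$.

Suppose $R=R(\sigma,r,w)$ and $R'=R(\sigma',r',w')$ belong to $\mathcal R$, with $r'\leq r$ and $z\in R^\circ\cap R'^\circ$. Write $|\cdot|$ and $|\cdot|'$ for the norms of $\sigma(z)$ and $\sigma'(z)$. The middle terms of \eqref{typical} for $r$ and for $r'$ differ by a factor at most $r/r'$. Hence
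\begin{equation}\label{compare}
|\gamma|\leq K^2\frac r{r'}|\gamma|',\qquad|\gamma|'\leq K^2\frac r{r'}|\gamma|.
\end{equation}

We claim that there is a constant $M>1$ such that $R'\subset MR$ if $r\geq Mr'$. For a pants curve $\alpha'_j$ of $\sigma'$ we have $i(z,\alpha'_j)\leq r'$, so \eqref{typical} gives
$$1\lesssim|\alpha'_j|\leq K\bigl(r'/r+r\ell(\alpha'_j)\bigr).$$
When $r/r'$ is large enough, it follows that $|\alpha'_j|\leq2Kr\ell(\alpha'_j)$. Since $w'_jr'\ell(\alpha'_j)\leq L$, we obtain
$$w'_jr'|\alpha'_j|\leq2KLr.$$
The frame $\sigma'(z)$ differs from $\sigma'$ by at most $2Kw'_j$ twists about $\alpha'_j$. So in $\sigma'(z)$, each $\lambda\in R'$ has $m_j\leq r'$ and $|t_j|\leq3Kw'_jr'$. Using \eqref{twist} in that frame, and then \eqref{dual} and \eqref{compare}, we get for all $\gamma$
$$i(\lambda,\gamma)\lesssim\sum_jw'_jr'\,i(\alpha'_j,\gamma)+r'|\gamma|'\lesssim r|\gamma|.$$
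Thus $|\lambda|\lesssim r$ by \eqref{dual}. Since $\{|\cdot|\leq r\}\subset3KR$, the claim follows.

The scales in $\mathcal R$ are at most $L$, so we can go through them in decreasing order. We select a box $R'\in\mathcal R$ of scale $r'$ unless $R'^\circ$ meets $R^\circ$ for a previously selected box $R$ of scale at least $Mr'$. By the claim, $\bigcup\mathcal R\subset M\Omega$, where $\Omega$ is the union of the selected boxes.

For each pair $\theta$ consisting of a twist class and a scale, let $E_\theta$ be the union of the sets $E\cap R^\circ$ over the selected boxes of that class and scale. Lemma \ref{halo} gives
$$\vol(\Omega)\leq C_{\epsilon/2}\sum_\theta\vol(E_\theta).$$
Suppose $z\in E_\theta\cap E_{\theta'}$. By the selection rule, the two scales differ by a factor less than $M$. By \eqref{compare}, the norms of the corresponding frames $\sigma(z)$ and $\sigma'(z)$ then differ by a factor at most $K^2M$. Given $\theta$ and $z$, this leaves boundedly many possibilities for $\theta'$. So $\sum_\theta\vol(E_\theta)\lesssim\vol(E)$. Finally, $\vol(M\Omega)=M^h\vol(\Omega)$.
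\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Fix $L$ and $\epsilon$. Let $Z$ be the set of generic $\xi\in A$ at which there are $L$-boxes of arbitrarily small scale with $D(\hat A,R)\leq1-2\epsilon$. It suffices to show $\nu(Z)=0$.

Let $U\supset A$ be open, and put $E=(\hat U\setminus\hat A)\cap\{\ell\leq L\}$. Any $L$-box $R$ at $\xi\in Z$ has $1/L\leq\|\ell\|_R\leq L$. If its scale is small, all but a proportion $\epsilon$ of it lies in $\hat U$, by Propositions \ref{anti} and \ref{shrink}. So $\xi$ has an $L$-box with $D(E,R)\geq\epsilon$. This box contains $t\xi$ for $0\leq t\leq1/L$. Proposition \ref{cover} therefore gives
$$L^{-h}\nu(Z)\leq C\vol(E)=CL^h\nu(U\setminus A).$$
The right side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Here constants may depend on $\xi$. Call two sets \emph{comparable} if each lies in a bounded dilate of the other.

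Let $x_t$ be the Teichm\"uller ray from a base point $o$ with vertical foliation $\xi$ and horizontal foliation $\eta$. By compactness, $\ell\asymp i(\xi,\cdot)+i(\eta,\cdot)$. Let $P_n$ be a pants decomposition with $\Ext_{x_n}\lesssim1$, regarded as a multicurve. The facts recalled in Section 3 give
$$i(P_n,\xi)\lesssim e^{-n},\qquad i(P_n,\eta)\lesssim e^n,\qquad i(P_n,P_{n+1})\lesssim1.$$
We take $n$ large. Then each curve $\alpha$ of $P_n$ satisfies $1\leq\ell(\alpha)\asymp i(\alpha,\eta)\lesssim e^n$.

Let $r=e^{-n}$, and let $(P,P')$ be $(P_n,P_{n+1})$ or $(P_{n+1},P_n)$. For $1\leq s\leq\infty$ put
$$Q_n(P,P',s)=\{\lambda:\ell(\lambda)\leq1,\ i(\lambda,P)\leq r,\ i(\lambda,P')\leq sr\}.$$
Each of these sets contains a fixed positive multiple of $\xi$. We show that each is comparable to a box of scale $r$, uniformly in $n$ and $s$.

Take a frame $\sigma$ with pants decomposition $P=\{\alpha_j\}$, and let $J=\{j:m_j(P')>0\}$. After twisting the frame, we may assume
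$$|t_j(P')|\leq m_j(P')\ \text{ for }j\in J,\qquad|t_j(\eta)|\leq m_j(\eta)\ \text{ for }j\notin J.$$
If $j\notin J$, then $\alpha_j$ is a curve of $P'$ and $|t_j(P')|=1$. Thus $|P'|_\sigma\lesssim1$, and \eqref{twist} gives
\begin{equation}\label{first}
\Bigl|i(\lambda,P')-\sum_{j\in J}|t_j(\lambda)|\,m_j(P')\Bigr|\lesssim i(\lambda,P).
\end{equation}
Taking $\lambda=\eta$ shows that $|t_j(\eta)|\lesssim1/r$ for $j\in J$. Hence $|\eta|_\sigma\lesssim1/r$. Now \eqref{twist} for the pair $(\xi,\eta)$ gives $\sum_j|t_j(\xi)|m_j(\eta)\lesssim1$, so $|\xi|_\sigma\lesssim1$. Therefore $\|\ell\|_\sigma\lesssim|\xi|_\sigma+|\eta|_\sigma\lesssim1/r$. Summing \eqref{twist} over the curves $c_k$, we get
\begin{equation}\label{second}
\Bigl|\ell(\lambda)-\sum_j|t_j(\lambda)|\,\ell(\alpha_j)\Bigr|\lesssim\frac{i(\lambda,P)}r.
\end{equation}
By \eqref{first} and \eqref{second}, $Q_n(P,P',s)$ is comparable to the set defined by
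$$m_j\leq r\ \text{ and }\ |t_j|\leq1/\ell(\alpha_j)\ \text{ for all }j,\qquad|t_j|\leq sr\ \text{ for }j\in J.$$
All the bounds on the $|t_j|$ are $\gtrsim r$, so this set is comparable to a box of scale $r$. The last condition is redundant for $s\geq e^n$. So $Q_n(P,P',e^n)$ is comparable to $Q_n(P,P',\infty)$, which does not depend on $P'$.

For each large $n$, list first the sets $Q_n(P_n,P_{n+1},s)$ for $s=e^n,e^{n-1},\dots,1$, and then the sets $Q_n(P_{n+1},P_n,s)$ for $s=1,e,\dots,e^n$. The two sets with $s=1$ coincide. The last set for $n$ and the first set for $n+1$ are both comparable to $\{\ell\leq1,\ i(\cdot,P_{n+1})\leq e^{-n}\}$. Concatenating the lists thus gives a sequence in which consecutive sets are uniformly comparable. Replace each set by the corresponding box, and dilate all the boxes by one fixed power of $e$ so that they contain $\xi$.
\end{proof}

\section{Patterson--Sullivan Measures}

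Let $G$ be non-elementary and of divergence type, with critical exponent $\delta>0$. We use two results.
\begin{itemize}
\item The cone measure $\mu_G$ over the Patterson--Sullivan measure is a $G$-invariant Radon measure on $MF\setminus\{0\}$, homogeneous of degree $\delta$. For $\mu_G$-almost every $\xi$, the Teichm\"uller ray toward $\xi$ returns to a compact subset of $G\backslash Teich(S)$ at arbitrarily large times. This is due to Coulon \cite{Co} and Yang \cite{Y}; see \cite[\S1.3]{CK1}.
\item The logarithms of the stretch factors of the pseudo-Anosov elements of any non-elementary subgroup generate a dense subgroup of $\R$ \cite[Theorem 1.1]{CK2}.
\end{itemize}
Normalize $\mu_G\{\ell\leq1\}=1$. We represent the Patterson--Sullivan class by $\nu_G(A)=\mu_G(\hat A\cap\{\ell\leq1\})$, so that Section 2 applies with $h=\delta$. For $g\in G$ put
$$\|g\|=\max_{\ell(\lambda)\leq1}\ell(g^{-1}\lambda),\qquad B_g=\{\lambda:\|g\|\,\ell(g\lambda)\leq1\}\subset\{\ell\leq1\}.$$
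Then $\|g\|\to\infty$ as $g\to\infty$, and the $\mu_G$-density of $\hat A$ in $B_g$ is $\nu_G(gA)$.

Almost every $\xi$ is generic, by Masur's criterion \cite{Mas92}. If $g^{-1}o$ is within bounded distance of the point $x_t$ on the ray toward $\xi$, then $\ell(g\xi)\lesssim e^{-t}$ and $\|g\|\lesssim e^t$, with constants depending on that distance. So for almost every $\xi$ there is $L$ such that $\xi\in LB_g$ for infinitely many $g$. In particular $\nu_G$ has no atoms, because $\nu_G\{[g\xi]\}=\ell(g\xi)^{-\delta}\nu_G\{\xi\}$.

\begin{lem}\label{PSsat}
If $\nu_G(A)>0$, there are $g_n\in G$ with $\nu_G(g_nA)\to1$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Apply Lemma \ref{fill} to the restriction of $\mu_G$ to $\{\ell\leq1\}$ and to $\varphi=\ell(g^{-1}\cdot)/\|g\|$. This gives $K$, independent of $g$, such that all but a proportion $\epsilon/2$ of the points $z\in B_g$ satisfy
\begin{equation}\label{PStyp}
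\ell(g\gamma)\leq K\Bigl(\|g\|\,i(z,\gamma)+\frac{\ell(\gamma)}{\|g\|}\Bigr)\quad\text{for all }\gamma.
\end{equation}
Call the set of these points $B_g^\circ$. The expression in parentheses is $\lesssim\ell(g\gamma)$ for every $z\in B_g$. So if $B_g^\circ$ meets $B_{g'}^\circ$ and $\|g\|\leq\|g'\|$, then $\|g\|\ell(g\gamma)\lesssim K\|g'\|\ell(g'\gamma)$ for all $\gamma$. That is, $B_{g'}\subset MB_g$ for a constant $M$.

Given a measurable set $E$, consider the sets $B_g$ in which $E$ has density at least $\epsilon$. Choose among them, greedily in order of increasing $\|g\|$, a family with disjoint $B_g^\circ$. This shows that their union has measure at most $2M^\delta\epsilon^{-1}\mu_G(E)$, which is the analogue of Proposition \ref{cover}.

Taking $\gamma=z$ in \eqref{PStyp} gives $\ell(z)\geq\|g\|\ell(gz)/K$ on $B_g^\circ$. So $\ell$ is bounded below, independently of $g$, on all but a proportion $\epsilon$ of $B_g$. If $\xi\in LB_g$, then $i(\cdot,\xi)\lesssim L\|g\|^{-2}$ on $B_g$. These facts replace Propositions \ref{anti} and \ref{shrink}. The proof of Proposition \ref{density} now shows that for almost every $\xi\in A$ and every $L$, we have $\nu_G(gA)\to1$ as $g\to\infty$ subject to $\xi\in LB_g$.
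\end{proof}

\begin{proof}[Proof of Theorem \ref{PS}]
Let $\Gamma$ be a non-elementary normal subgroup of $G$, possibly $G$ itself. Let $f\in\Gamma$ be pseudo-Anosov, with stretch factor $e^a$. We show that $2a$ is a gap for $\Gamma$.

Given $A$ of positive measure and $0<\epsilon<1$, take $g_n$ from Lemma \ref{PSsat}. After passing to a subsequence, $\varphi_n=\ell(g_n^{-1}\cdot)/\|g_n\|$ converges uniformly on $PMF$ to a length function $\varphi$. This function vanishes in at most one generic direction. The fixed points $f^\pm$ of $f$ are generic, and $f$ has infinitely many pairwise independent conjugates. Replacing $f$ by a conjugate, we may therefore assume $\varphi(f^\pm)>0$.

The function $b\mapsto\log(\varphi(fb)/\varphi(b))$ is continuous near $f^\pm$ and equals $\pm a$ there. Choose neighborhoods $V^\pm$ of $f^\pm$ such that, for large $n$,
$$\Bigl|\log\frac{\varphi_n(fb)}{\varphi_n(b)}\mp a\Bigr|<\frac\epsilon2\quad\text{for }b\in V^\pm.$$
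By the north--south dynamics of $f$, both $V^\pm$ have positive measure. So for large $n$ there are $b^\pm\in V^\pm$ with $b^\pm\in g_nA$ and $[fb^\pm]\in g_nA$.

Put $g=g_n^{-1}fg_n\in\Gamma$ and $x^\pm=[g_n^{-1}b^\pm]$. Then $x^\pm\in A\cap g^{-1}A$, and
$$\rho(g,x^\pm)=\log\frac{\varphi_n(fb^\pm)}{\varphi_n(b^\pm)}$$
is within $\epsilon/2$ of $\pm a$. Thus $2a$ is a gap, with $C=a+1$.

By \cite{CK2}, these gaps generate a dense subgroup of $\R$. Theorem \ref{criterion} gives the stable ratio set. For $\Gamma=G$, Lemmas \ref{weakmixing} and \ref{PSsat} give weak mixing.
\end{proof}

\end{document}
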